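# An elementary proof of the Baladi–Gouëzel spectral theorem, without bunching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi and Gouëzel bounded the essential spectral radius of weighted transfer operators of piecewise cone hyperbolic maps satisfying a bunching condition. We give a short, self-contained proof of the same bound. It uses no foliations, Fourier analysis or interpolation spaces. It also shows that the bunching condition is unnecessary, in every dimension.

## 1. Introduction

### 1.1 Setting and result

Let $X$ be a Riemannian manifold of dimension $d=d_u+d_s$, with $d_u,d_s\ge1$. Let $X_0\subset X$ be compact and let $0<\alpha\le1$. We consider a map $T:X_0\to X_0$ with the following properties.

**(H1)** Finitely many disjoint open sets $O_i\subset X_0$, $i\in I$, cover almost all of $X_0$. Each $T|_{O_i}$ extends to a $C^{1+\alpha}$ diffeomorphism $T_i$ from a neighbourhood of $\overline{O_i}$ onto its image.

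**(H2)** There are closed cones $C^u_i(\xi),C^s_i(\xi)$ in the tangent space at $\xi$, depending continuously on $\xi\in\overline{O_i}$. They meet only at $0$ and contain subspaces of dimensions $d_u$ and $d_s$ respectively. If $\xi\in\overline{O_i}$ and $T_i\xi\in\overline{O_j}$, then $DT_i(\xi)$ maps $C^u_i(\xi)$ into $C^u_j(T_i\xi)$, and its inverse maps $C^s_j(T_i\xi)$ into $C^s_i(\xi)$. In both cases nonzero vectors are strictly lengthened.

**(H3)** Each $\partial O_i$ is a finite union of compact sets $K$. Each $K$ lies in a $C^1$ hypersurface whose tangent space at every $\xi\in K$ contains a $d_u$-plane meeting $C^s_i(\xi)$ only at $0$.

These are Definitions 2.2 and 2.3 of [BG10], without the convexity assumption on the cones. Compactness of the boundary pieces is implicit there: the proof uses that they are uniformly $C^1$ and uniformly transverse.

For $\mathbf i=(i_0,\dots,i_{n-1})\in I^n$, put $O_{\mathbf i}=\bigcap_kT^{-k}O_{i_k}$ and $T_{\mathbf i}=T_{i_{n-1}}\circ\dots\circ T_{i_0}$. The complexities are
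$$D^b_n=\max_\xi\#\{\mathbf i\in I^n:\xi\in\overline{O_{\mathbf i}}\},\qquad D^e_n=\max_\xi\#\{\mathbf i\in I^n:\xi\in\overline{T^nO_{\mathbf i}}\}.$$
Let $\lambda_{u,n}(\xi)$ be the least expansion of $DT^n(\xi)$ on the unstable cone. Let $\lambda_{s,n}(\xi)^{-1}$ be the least expansion of $DT^n(\xi)^{-1}$ on the stable cone at $T^n\xi$. For a weight $g:X_0\to\mathbb C$, put $g^{(n)}=\prod_{k<n}g\circ T^k$ and
$$\mathcal L_gf(\xi)=\sum_{\xi'\in\bigcup O_i,\ T\xi'=\xi}g(\xi')f(\xi').$$

**Theorem.** *Assume (H1)–(H3). Let $1<p<\infty$ and*
$$0<t<r<1-1/p,\qquad \alpha t+r\le\alpha. \tag{1}$$
*There is a Banach space $\mathbf H=\mathbf H(p,t,r)$ of distributions on $X$, which contains the restrictions to $X_0$ of $C^1$ functions and in which $L^\infty\cap\mathbf H$ is dense, with the following property. For every $g$ that is $r$-Hölder on each $O_i$, the operator $\mathcal L_g$ extends continuously from $L^\infty\cap\mathbf H$ to $\mathbf H$, and its essential spectral radius satisfies*
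$$r_{\rm ess}(\mathcal L_g)\le\liminf_{n\to\infty}\Big((D^b_n)^{1/p}(D^e_n)^{1-1/p}\,\Theta_n(g)\Big)^{1/n}, \tag{2}$$
*where*
$$\Theta_n(g)=\big\|g^{(n)}|\det DT^n|^{1/p}\max(\lambda_{u,n}^{-t},\lambda_{s,n}^{r-t})\big\|_{L^\infty}.$$

### 1.2 Previous results

Baladi and Gouëzel [BG10, Theorem 2.5] proved (2), with $r=|s|$ in their notation, under these additional assumptions:

- a bunching condition on the expansion and contraction rates, involving an exponent $\beta$;
- convex transversality of the cones;
- the inequalities $r-t<\beta$, $t<1/p$ and $\alpha t+r<\alpha$;
- piecewise $C^\gamma$ regularity of $g$ for some $\gamma>t+r$.

The theorem above therefore contains theirs. I know of no other proof of their theorem in full.

Their earlier paper [BG09] assumes a smooth stable foliation. Demers and Liverani [DL08] treat the weight $|\det DT|^{-1}$ on surfaces; see [DL26] for later developments of that method for planar billiards. Baladi [B17] proposed new spaces with the aim of removing bunching, and proved a multiplier theorem for them [B18]. Their application to piecewise hyperbolic maps is still described as a goal in [BC24, §1.3–1.4].

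### 1.3 What is new

The norm of [BG10] is a supremum of Triebel norms over a class of foliations. That proof constructs an invariant class of foliations with mixed Hölder bounds, and glues pulled-back foliations together. It also imports from [BG09] lemmas on multiplication, localisation, summation and composition. The analytic input includes complex interpolation and the theorems of Marcinkiewicz and Strichartz.

We replace this by two choices.

1. The norm involves at most **two leaves at a time**, compared in the $C^0$ distance. No holonomy has to be controlled, so bunching does not arise.
2. The smoothness of test functions is measured by a **pointwise inequality**. Products and compositions are then immediate. The multiplier property of characteristic functions follows from a Hardy inequality, proved in a few lines.

Beyond textbook analysis, we quote only Nussbaum's formula for the essential spectral radius.

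Several ideas are borrowed. Norms defined on leaves come from [GL06], and the pair of stable and unstable norms from [DL08]. Pointwise gradients are due to Hajłasz [Ha96]; see [KYZ11] for fractional versions. Lemma 4 plays the role of Strichartz's theorem [S67]. The zoom, the $\ell^p$ sum over cubes and the passage between scales in §5.2 come from [BG10], although no lemma of that paper is used. Our use of Nussbaum's formula follows Hennion [He93].

**Notation.** Put
$$q=p/(p-1),\qquad\sigma=r-t,\qquad\text{so that}\quad 0<\sigma<r<\min(1/q,\alpha).$$
The letter $\rho$ stands for either $\sigma$ or $r$. A Hölder or Lipschitz norm is the supremum norm plus the best Hölder or Lipschitz constant. If $\alpha=1$, then $C^\alpha$ means Lipschitz. Hölder functions on subsets are extended to the whole space without comment.

## 2. Test functions

A *test function* is a bounded, compactly supported Borel function $\phi$ on a Euclidean space. A *$\rho$-gradient* of $\phi$ is a Borel function $G$ with values in $[0,\infty]$ such that, for all $y\ne y'$,
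$$|\phi(y)|\le G(y),\qquad|\phi(y)-\phi(y')|\le|y-y'|^\rho\,\big(G(y)+G(y')\big).$$
Let $|\phi|_\rho$ be the infimum of $\|G\|_q=\|G\|_{L^q}$ over all $\rho$-gradients.

**Lemma 1.** *Let $0<\delta\le1$.*

(a) *We have $\|\phi\|_q\le|\phi|_\sigma\le|\phi|_r$, and*
$$|w\phi|_\rho\le\|w\|_{C^\rho}|\phi|_\rho,\qquad|\phi|_\rho\le\|\phi\|_{C^\rho}\operatorname{Leb}(\operatorname{supp}\phi)^{1/q}.$$

(b) *We have $|\phi|_\sigma\le\delta^t|\phi|_r+\delta^{-\sigma}\|\phi\|_q$.*

(c) *If $h,\tilde h$ are diffeomorphisms whose Jacobians are at least $J_0>0$, then*
$$|\phi\circ h|_\rho\le J_0^{-1/q}\big(\|Dh\|_\infty^\rho|\phi|_\rho+\|\phi\|_q\big),\qquad\|\phi\circ h-\phi\circ\tilde h\|_q\le2J_0^{-1/q}\|h-\tilde h\|_\infty^\rho|\phi|_\rho.$$

(d) *Let $k_\delta$ be a standard mollifier supported in the ball of radius $\delta$, and $\phi_\delta=\phi*k_\delta$. Then*
$$|\phi_\delta|_\rho\le|\phi|_\rho,\qquad\|\phi-\phi_\delta\|_q\le2\delta^\rho|\phi|_\rho,\qquad\|\phi_\delta\|_{\rm Lip}\le C_\delta\|\phi\|_q.$$

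*Proof.* (a) An $r$-gradient is a $\sigma$-gradient, since for $|y-y'|>1$ we can use $|\phi|\le G$. The other bounds come from the gradients $\|w\|_{C^\rho}G$ and $\|\phi\|_{C^\rho}1_{\operatorname{supp}\phi}$.

(b) If $G$ is an $r$-gradient, then $\delta^tG+\delta^{-\sigma}|\phi|$ is a $\sigma$-gradient. To see this, treat $|y-y'|\le\delta$ and $|y-y'|>\delta$ separately.

(c) A gradient of $\phi\circ h$ is $\|Dh\|_\infty^\rho\,G\circ h+|\phi\circ h|$. Also $|\phi\circ h-\phi\circ\tilde h|\le|h-\tilde h|^\rho(G\circ h+G\circ\tilde h)$. Now change variables.

(d) A gradient of $\phi_\delta$ is $G*k_\delta$, and $|\phi-\phi_\delta|\le\delta^\rho(G+G*k_\delta)$. The last bound follows from Hölder's inequality. ∎

## 3. The local norm

Write points of $\mathbb R^d$ as $z=(x,y)\in\mathbb R^{d_u}\times\mathbb R^{d_s}$. Fix $\theta\in(0,1)$. A *slope set* is a nonempty set $\mathcal E$ of $d_u\times d_s$ matrices of norm at most $1/\theta$. A $d_u$-plane $\Pi$ is *$\mathcal E$-transverse* if
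$$|x-Ey|\ge\theta\,|(x,y)|\qquad\text{for all }(x,y)\in\Pi,\ E\in\mathcal E.$$
In this section, positive constants $C,c$ depend only on $d,\alpha,p,t,r,\theta$. So does the constant $\eta\in(0,1/2]$, which is chosen small enough for the proofs of Lemmas 3 and 5.

An *$\mathcal E$-leaf* is a $C^1$ map $F:\mathbb R^{d_s}\to\mathbb R^{d_u}$ with $\|DF-E\|_{C^\alpha}\le\eta$ for some $E\in\mathcal E$. Put $\Gamma_F(y)=(F(y),y)$. For a bounded, compactly supported, everywhere defined Borel function $v$ on $\mathbb R^d$, put $v_F=v\circ\Gamma_F$ and
$$\|v\|_{\rm s}=\sup_F\ \sup_{|\phi|_\sigma\le1}\Big|\int v_F\,\phi\Big|,$$
$$\|v\|_{\rm u}=\sup_{0<\delta\le1}\ \sup_{\|F-\tilde F\|_\infty\le\delta}\ \sup_{|\phi|_r\le1}\delta^{-t}\Big|\int(v_F-v_{\tilde F})\,\phi\Big|,$$
$$\|v\|_{\rm w}=\sup_F\ \sup_{\|\phi\|_{\rm Lip}\le1}\Big|\int v_F\,\phi\Big|.$$
Here $F,\tilde F$ are $\mathcal E$-leaves and $\phi$ is a test function on $\mathbb R^{d_s}$. The local norm is
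$$\|v\|=\|v\|_{\rm s}+\varepsilon\|v\|_{\rm u}.$$
It is finite if $v$ is Lipschitz. Different values of $\varepsilon\in(0,1]$ give equivalent norms, and no constant in this section depends on $\varepsilon$.

### 3.1 Sums

For $m\in\mathbb Z^d$, let $Q_m=m+[-1,1]^d$.

**Lemma 2.** *For a finite family of functions $v_m$ supported in $Q_m$, we have $\|\sum v_m\|\le C(\sum\|v_m\|^p)^{1/p}$.*

*Proof.* Fix one leaf, or two leaves. Let $Z$ be the set of $m=(m_x,m_y)$ such that $Q_m$ meets one of their graphs. Each value of $m_y$ occurs at most $C$ times in $Z$.

Let $\beta_m:\mathbb R^{d_s}\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $m_y+[-1,1]^{d_s}$ and to $0$ outside $m_y+[-2,2]^{d_s}$. When testing $v_m$, we may replace $\phi$ by $\beta_m\phi$. If $G$ is a $\rho$-gradient of $\phi$, then $2G\,1_{m_y+[-3,3]^{d_s}}$ is one of $\beta_m\phi$. Hence $\sum_{m\in Z}|\beta_m\phi|_\rho^q\le C|\phi|_\rho^q$. Hölder's inequality for the sum over $Z$ gives the claim for both $\|\cdot\|_{\rm s}$ and $\|\cdot\|_{\rm u}$. ∎

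### 3.2 Discontinuities

A nonempty compact set $K\subset\mathbb R^d$ is *flat* if there is a unit vector $\nu$, orthogonal to an $\mathcal E$-transverse plane, such that
$$|\nu\cdot(z-z')|\le\eta|z-z'|\qquad\text{for all }z,z'\in K.$$

**Lemma 3 (Hardy inequality).** *If $K$ is flat and $F$ is a leaf, then $\|\phi\cdot\operatorname{dist}(\Gamma_F,K)^{-\rho}\|_q\le C|\phi|_\rho$.*

*Proof.* First let $\phi$ be a test function on $\mathbb R$ with $\rho$-gradient $G$. The number $A=\||\tau|^{-\rho}\phi(\tau)\|_q$ is finite because $\rho q<1$. The inequality $|\phi(\tau)|\le|\phi(2\tau)|+|\tau|^\rho(G(\tau)+G(2\tau))$ gives
$$A\le2^{\rho-1/q}A+2\|G\|_q,\qquad\text{hence}\qquad A\le C\|G\|_q. \tag{3}$$

We reduce to this case. Let $\nu$ be as in the definition, orthogonal to the transverse plane $\Pi$, and let $\|DF-E\|_\infty\le\eta$ with $E\in\mathcal E$. By transversality, $\nu=z+(Ey_0,y_0)$ with $z\in\Pi$ and $|y_0|\le C$. Then $\nu\cdot(Ey_0,y_0)=1$. So $e=y_0/|y_0|$ satisfies $\nu\cdot(Ee,e)\ge c$.

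Fix $y$. Put $\gamma(\tau)=\Gamma_F(y+\tau e)$ and $a(\tau)=\operatorname{dist}(\gamma(\tau),K)$. Comparing $\gamma(\tau)$ and $\gamma(\tau')$ with nearest points of $K$, we get
$$(c-\eta)|\tau-\tau'|\le|\nu\cdot(\gamma(\tau)-\gamma(\tau'))|\le(1+\eta)\big(a(\tau)+a(\tau')\big)+C\eta|\tau-\tau'|.$$
As $\eta$ is small, $|\tau-\tau'|\le C(a(\tau)+a(\tau'))$. Thus $a$ attains its minimum at some $\tau_0$, and $|\tau-\tau_0|\le Ca(\tau)$. Apply (3), centred at $\tau_0$, on each line parallel to $e$, and use Fubini's theorem. ∎

**Lemma 4.** *Let $W\in C^r(\mathbb R^d)$ and let $\Omega\subset\mathbb R^d$ be open. Suppose that the part of $\partial\Omega$ within distance $1$ of $\operatorname{supp}W$ is covered by $N\ge0$ flat sets. Then*
$$\|W1_\Omega\,v\|\le C(N+1)\|W\|_{C^r}\|v\|.$$

*Proof.* Assume $\|W\|_{C^r}=1$. Put $w=W1_\Omega$ and $\Delta(z)=\min(1,\operatorname{dist}(z,\bigcup K_j))$, where the $K_j$ are the flat sets. For all $z\ne z'$,
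$$|w(z)-w(z')|\le2|z-z'|^\rho\Delta(z)^{-\rho}. \tag{4}$$
This is clear if $|z-z'|\ge\Delta(z)$. Otherwise the segment $[z,z']$ misses either $\operatorname{supp}W$ or $\partial\Omega$, and the Hölder bound for $W$ applies.

Lemma 3 gives $\|\phi\,\Delta_F^{-\rho}\|_q\le C(N+1)|\phi|_\rho$. If $G$ is a $\rho$-gradient of $\phi$, then by (4) the function $G+C|\phi|\Delta_F^{-\rho}$ is one of $w_F\phi$. Therefore
$$|w_F\phi|_\rho\le C(N+1)|\phi|_\rho. \tag{5}$$
This bounds $\|wv\|_{\rm s}$.

If $\|F-\tilde F\|_\infty\le\delta\le1$, then (4) also gives $\|(w_F-w_{\tilde F})\phi\|_q\le C(N+1)\delta^r|\phi|_r$. By (5) and Lemma 1(b),
$$|(w_F-w_{\tilde F})\phi|_\sigma\le C(N+1)\delta^t|\phi|_r.$$
Since $(wv)_F-(wv)_{\tilde F}=w_F(v_F-v_{\tilde F})+(w_F-w_{\tilde F})v_{\tilde F}$, we get $\|wv\|_{\rm u}\le C(N+1)(\|v\|_{\rm u}+\|v\|_{\rm s})$. ∎

### 3.3 Hyperbolic maps

Take two slope sets, $\mathcal E'$ for the source and $\mathcal E$ for the target. Norms defined by $\mathcal E'$ carry a prime. Let $M$ be an invertible $d\times d$ matrix and let $E'\in\mathcal E'$. Put
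$$M_ux=M(x,0),\qquad M_sy=M(E'y,y).$$
Let $\Phi:\mathbb R^d\to\mathbb R^d$ be $C^1$. We assume
$$\begin{gathered}M_u\mathbb R^{d_u}\text{ is }\mathcal E\text{-transverse},\qquad|M_ux|\ge\mu_u|x|,\qquad|M_sy|\le\mu_s|y|,\\ \mu_u\ge C_*,\qquad\mu_s\le1,\qquad\|D\Phi\,M^{-1}-\mathrm{Id}\|_{C^\alpha}\le\eta,\end{gathered} \tag{6}$$
where $C_*\ge1$ is a sufficiently large constant. The last condition makes $\Phi$ a diffeomorphism. Let $J^u$ be the product of the singular values of $M_u$, and let $J^s=|\det M|/J^u$.

The next lemma is the classical graph transform.

**Lemma 5.** *Assume (6). For each $\mathcal E$-leaf $F$ there are an $\mathcal E'$-leaf $F'$ and a diffeomorphism $h$ of $\mathbb R^{d_s}$ with $\Phi\circ\Gamma_{F'}=\Gamma_F\circ h$. With $J=|\det Dh|$, we have*
$$\|Dh\|_{C^\alpha}\le C\mu_s,\qquad J\ge cJ^s,\qquad\|J\|_{C^\alpha}\le CJ^s.$$
*If $\tilde F$ is another leaf with $\|F-\tilde F\|_\infty\le\delta$, then*
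$$\|F'-\tilde F'\|_\infty\le C\delta/\mu_u\le\delta,\qquad\|h-\tilde h\|_\infty\le C\delta.$$

*Proof.* Let $\|DF-E\|_{C^\alpha}\le\eta$ with $E\in\mathcal E$. Write $\Phi=(\Phi_1,\Phi_2)$. The preimage of the graph of $F$ is the zero set of $\Psi=\Phi_1-F\circ\Phi_2$. Put
$$V=D\Phi\,M^{-1},\qquad L=(\mathrm{Id},-DF\circ\Phi_2)\,V,\qquad A=(\mathrm{Id},-E)M_u,$$
so that $D\Psi=LM$. By transversality, $\theta|M_ux|\le|Ax|\le C|M_ux|$. Hence $\|A^{-1}\|\le C/\mu_u$, the matrix $Y=M_uA^{-1}$ has norm at most $C$, and $|\det A|$ is comparable to $J^u$.

Since $(\mathrm{Id},-E)Y=\mathrm{Id}$, the matrix $S=LY$ satisfies $\|S-\mathrm{Id}\|_\infty\le C\eta\le1/2$. For fixed $y$, the map $x\mapsto\Psi(A^{-1}x,y)$ has derivative $S$. It is therefore a diffeomorphism of $\mathbb R^{d_u}$ with $2$-Lipschitz inverse. So $\Psi(\cdot,y)$ has a unique zero $F'(y)$, and $F'$ is $C^1$. The map $h=\Phi_2\circ\Gamma_{F'}$ is bijective, because $\Phi$ maps the graph of $F'$ onto that of $F$.

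We have $M\,D\Gamma_{F'}=M_u(DF'-E')+M_s$. Differentiating $\Psi\circ\Gamma_{F'}=0$ gives
$$DF'-E'=-A^{-1}S^{-1}LM_s,\qquad Dh=(0,\mathrm{Id})\,V\,(\mathrm{Id}-YS^{-1}L)\,M_s, \tag{7}$$
with $V,L,S$ evaluated along $\Gamma_{F'}$. By (7), $\Gamma_{F'}$ and $h$ are $C$-Lipschitz. Along $\Gamma_{F'}$ we have $L=(\mathrm{Id},-DF\circ h)V$. So $V,L,S,S^{-1}$ have $C^\alpha$ norm at most $C$ as functions of $y$. Now (7) gives $\|Dh\|_{C^\alpha}\le C\mu_s$ and $\|DF'-E'\|_{C^\alpha}\le C/\mu_u\le\eta$.

The map $(\Psi,\Phi_2)$ has the same Jacobian as $\Phi$. Its composition with $(x,y)\mapsto(x+F'(y),y)$ has, at $x=0$, a block triangular derivative with diagonal blocks $SA$ and $Dh$. Thus
$$J=\frac{|\det M|}{|\det A|}\cdot\frac{|\det V|}{|\det S|}.$$
This gives the bounds on $J$ and shows that $h$ is a diffeomorphism.

Finally, $|\Psi(\tilde F'(y),y)|\le\delta$, so $|A(F'-\tilde F')|\le2\delta$. It follows that $|F'-\tilde F'|\le C\delta/\mu_u$ and $|h-\tilde h|\le2|M_u(F'-\tilde F')|\le C\delta$. ∎

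Below, $C_M$ denotes constants that may also depend on $M,\mu_u,\mu_s$.

**Lemma 6.** *Assume (6) and put $\hat v=v\circ\Phi^{-1}$. Then $\|\hat v\|\le C_M\|v\|'$. If $\varepsilon$ is small enough, depending on $M,\mu_u,\mu_s$, then*
$$\|\hat v\|\le C(J^s)^{1/p}\max(\mu_u^{-t},\mu_s^\sigma)\,\|v\|'+C_M\|\hat v\|_{\rm w}.$$

*Proof.* A change of variables gives $\int\hat v_F\,\phi=\int v_{F'}\,\psi$, where $\psi=J\cdot\phi\circ h$. By Lemmas 1 and 5,
$$|\psi|_\rho\le C(J^s)^{1/p}\big(\mu_s^\rho|\phi|_\rho+\|\phi\|_q\big). \tag{8}$$

*The stable norm.* By (8), $\|\hat v\|_{\rm s}\le C_M\|v\|'_{\rm s}$. For the finer bound, let $|\phi|_\sigma\le1$ and mollify $\phi$ at scale $\mu_s$. Then
$$|\phi-\phi_{\mu_s}|_\sigma\le2,\qquad\|\phi-\phi_{\mu_s}\|_q\le2\mu_s^\sigma,\qquad\|\phi_{\mu_s}\|_{\rm Lip}\le C_M.$$
Applying (8) to $\phi-\phi_{\mu_s}$ gives
$$\|\hat v\|_{\rm s}\le C(J^s)^{1/p}\mu_s^\sigma\|v\|'_{\rm s}+C_M\|\hat v\|_{\rm w}. \tag{9}$$

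*The unstable norm.* Let $|\phi|_r\le1$ and $\|F-\tilde F\|_\infty\le\delta\le1$. Then
$$\int(\hat v_F-\hat v_{\tilde F})\phi=\int(v_{F'}-v_{\tilde F'})\psi+\int v_{\tilde F'}(\psi-\tilde\psi).$$
The first term is at most $C(\delta/\mu_u)^t(J^s)^{1/p}\|v\|'_{\rm u}$ in modulus. For the second, write
$$\psi-\tilde\psi=(J-\tilde J)\,\phi\circ h+\tilde J\,(\phi\circ h-\phi\circ\tilde h).$$
By Lemma 1(b) and (c), $|\phi\circ h-\phi\circ\tilde h|_\sigma\le C_M\delta^t$.

Put $\ell=\delta^{1/(1+\alpha)}$. Taylor's formula for $h-\tilde h$ on segments of length $\ell$ gives
$$\|Dh-D\tilde h\|_\infty\le C(\delta/\ell+\ell^\alpha)\le C\ell^\alpha.$$
So $J-\tilde J$ is bounded by $C\ell^\alpha$, and its increment between $y$ and $y'$ is at most $C\min(\ell,|y-y'|)^\alpha$. Hence
$$\|J-\tilde J\|_{C^\sigma}\le C\ell^{\alpha-\sigma}\le C\delta^t.$$
The last step is exactly the condition $\alpha t+r\le\alpha$. Thus $|\psi-\tilde\psi|_\sigma\le C_M\delta^t$, and
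$$\|\hat v\|_{\rm u}\le C(J^s)^{1/p}\mu_u^{-t}\|v\|'_{\rm u}+C_M\|v\|'_{\rm s}. \tag{10}$$
This proves boundedness. For the second claim, add $\varepsilon$ times (10) to (9), with $\varepsilon C_M\le(J^s)^{1/p}\mu_s^\sigma$. ∎

### 3.4 Compactness

**Lemma 7.** *Consider functions supported in a fixed ball $B\subset\mathbb R^d$.*

(a) *For test functions $\psi$ on $\mathbb R^d$, we have $|\int v\psi|\le C_B\|v\|_{\rm s}|\psi|_\sigma$.*

(b) *A sequence bounded for $\|\cdot\|$ has a subsequence that is Cauchy for $\|\cdot\|_{\rm w}$.*

(c) *If $(v_k)$ is bounded and Cauchy for $\|\cdot\|$, and $v_k\to0$ as distributions, then $\|v_k\|\to0$.*

*Proof.* For (a), fix $E\in\mathcal E$ and use the leaves $F_x(y)=x+Ey$. If $G$ is a $\sigma$-gradient of $\psi$, then $CG_{F_x}$ is one of $\psi_{F_x}$. Only a bounded set of $x$ matters. Integrate in $x$ and use Hölder's inequality.

Given $F$ and $\phi$, put $\psi(x,y)=k_\delta(x-F(y))\phi(y)$. Averaging over the translates $F+x$, $|x|\le\delta$, gives
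$$\Big|\int v_F\phi-\int v\psi\Big|\le\delta^t\|v\|_{\rm u}|\phi|_r.$$
Let $\mathcal K$ be the set of $\psi$ supported in $2B$ with $\|\psi\|_{\rm Lip}\le1$. After inserting fixed cutoffs in $\phi$ and $\psi$, we obtain
$$\|v\|_{\rm w}\le C_B\delta^t\|v\|_{\rm u}+C_{B,\delta}\sup_{\psi\in\mathcal K}\Big|\int v\psi\Big|. \tag{11}$$
The set $\mathcal K$ is compact in $C^\sigma$. By (a), a bounded sequence $(v_k)$ defines equicontinuous functionals for the $C^\sigma$ norm. By the Arzelà–Ascoli theorem, a subsequence converges uniformly on $\mathcal K$. As $\delta$ is arbitrary in (11), this proves (b).

In (c), these functionals tend to $0$ uniformly on $\mathcal K$, because elements of $\mathcal K$ are $C^\sigma$-limits of smooth functions. So $\|v_k\|_{\rm w}\to0$ by (11). By Lemma 1(d), the suprema defining $\|\cdot\|_{\rm s}$ and $\|\cdot\|_{\rm u}$ may be restricted to smooth $\phi$. Hence $\|v_k\|\le\liminf_l\|v_k-v_l\|$, which tends to $0$. ∎

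## 4. The Lasota–Yorke inequality

From now on, $C$ may depend on $T$ and on the charts fixed below. It does not depend on $n$, $g$, $\varepsilon$ or the zoom $R$.

### 4.1 Charts

Call a tangent vector $w$ at $\xi\in\overline{O_i}$ *$c$-steep* if $\operatorname{dist}(w,C^s_i(\xi))\ge c|w|$. A plane is $c$-steep if all its vectors are.

By compactness, there is $\theta_0\in(0,1/2]$ such that vectors in the unstable cones are $2\theta_0$-steep and the planes in (H3) can be chosen $\theta_0$-steep. Also by compactness, the expansion factors in (H2) are at least some $\lambda>1$.

**Lemma 8.** *There are $k_0$ and $\theta\in(0,\theta_0/2]$ with the following property. Let $\mathbf i\in I^k$, $j\in I$ and $\xi\in\overline{O_{\mathbf ij}}$, and put $D=DT_{\mathbf i}(\xi)$. If $w$ is $\theta_0$-steep, then $Dw$ is $2\theta$-steep at $T_{\mathbf i}\xi\in\overline{O_j}$. If also $k\ge k_0$, then $|Dw|\ge\frac12\theta_0\lambda_u|w|$, where $\lambda_u$ is the least expansion of $D$ on the unstable cone.*

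*Proof.* Take a $d_u$-plane in the unstable cone at $\xi$, and the preimage under $D$ of a $d_s$-plane in $C^s_j(T_{\mathbf i}\xi)$. Split $w=w_u+w_s$ along these planes. Since $w_s$ lies in the stable cone, $|w_u|\ge\theta_0|w|$. Hence
$$|Dw_s|\le|w_s|\le C|w_u|\le C\lambda^{-k}|Dw_u|.$$
For $k\ge k_0$ this is at most $\frac12\theta_0|Dw_u|$. As $Dw_u$ is $2\theta_0$-steep, $Dw$ is then $\theta_0$-steep, and $|Dw|\ge\frac12|Dw_u|\ge\frac12\theta_0\lambda_u|w|$.

For $k<k_0$, backward invariance of the stable cones shows that $Dw$ is $\theta_0/(\|D\|\|D^{-1}\|)$-steep. These numbers are bounded below. ∎

We use this $\theta$ in Section 3. Near a point of $\overline{O_i}$, take a smooth chart $\kappa:U\to\mathbb R^d$ whose differential at that point is an isometry sending a $d_u$-plane of the unstable cone to $\mathbb R^{d_u}\times\{0\}$. Let $\mathcal E$ be the set of matrices $E$ whose graph $\{(Ey,y)\}$ lies in $D\kappa(\xi)C^s_i(\xi)$ for some $\xi\in U\cap\overline{O_i}$.

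If $U$ is small, then $\kappa$ is $2$-bi-Lipschitz. By continuity of the cones, we may also assume the following at every $\xi\in U\cap\overline{O_i}$.

- **(C1)** The plane $D\kappa(\xi)^{-1}(\mathbb R^{d_u}\times\{0\})$ is $\theta_0$-steep.
- **(C2)** Each $d_s$-plane in $D\kappa(\xi)C^s_i(\xi)$ is the graph of some $E\in\mathcal E$, and $\|E\|\le1/\theta$.
- **(C3)** $D\kappa(\xi)$ maps $2\theta$-steep $d_u$-planes to $\mathcal E$-transverse planes.

Choose finitely many such charts $(U_a,\kappa_a,\mathcal E_a)$, each attached to an index $i(a)$, and functions $\pi_a\in C_c^\infty(U_a)$ with $\sum_{i(a)=i}\pi_a=1$ on $\overline{O_i}$. Fix a Lipschitz function $\chi$ supported in $[-1,1]^d$ with $\sum_{m\in\mathbb Z^d}\chi(\cdot-m)=1$.

For $R\ge1$ and $\zeta=(a,m)$, put
$$\kappa_a^R=R\kappa_a,\qquad\pi_\zeta=1_{O_{i(a)}}\,\pi_a\cdot\chi(\kappa^R_a-m),\qquad X_\zeta=\{\pi_\zeta\ne0\}.$$
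The sets $X_\zeta$ are open and have diameter at most $C/R$. Finitely many are nonempty, and $\sum_\zeta\pi_\zeta=1$ on $\bigcup O_i$.

Let $f$ be a bounded Borel function on $X_0$, extended by zero to $X$. Put $f_\zeta=(\pi_\zeta f)\circ(\kappa^R_a)^{-1}$, extended by zero to $\mathbb R^d$, and
$$\|f\|_R=\Big(\sum_\zeta\|f_\zeta\|^p\Big)^{1/p}.$$
The norm of $f_{(a,m)}$ is taken with the slope set $\mathcal E_a$. By Lemma 4 with $N=0$, multiplication by a function in $C^r(X)$ is bounded for $\|\cdot\|_R$.

Put $P_{\mathbf i}f=(1_{O_{\mathbf i}}f)\circ T_{\mathbf i}^{-1}$, extended by zero. For $w\in C^r(X)$ and $\zeta=(b,m)$, define
$$W=\chi(\cdot-m)\,(\pi_bw)\circ(\kappa_b^R)^{-1},\qquad\Omega=\kappa^R_b\big(U_b\cap O_{i(b)}\cap T_{\mathbf i}O_{\mathbf i}\big). \tag{12}$$
For the empty word, $O_{\mathbf i}=X_0$ and $T_{\mathbf i}$, $P_{\mathbf i}$ are the identity.

**Lemma 9.** *Let $n\ge0$. If $R$ is large enough, depending only on $n$, then for all $\mathbf i\in I^n$, $\zeta$ and $w$, the pair (12) satisfies the hypothesis of Lemma 4 with $N\le C(n+1)$.*

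*Proof.* Let $j=i_n=i(b)$. Then $O_j\cap T_{\mathbf i}O_{\mathbf i}=T_{\mathbf i}O_{\mathbf ij}$. The orbit of a point of $\partial O_{\mathbf ij}$ along the branch $\mathbf i$ lies in $\partial O_{i_k}$ at some time $k\le n$. So the boundary of $T_{\mathbf i}O_{\mathbf ij}$ is covered by at most $C(n+1)$ compact sets
$$T_{\mathbf j}\big(K\cap\overline{O_{\mathbf jj}}\big),\qquad\mathbf j=(i_k,\dots,i_{n-1}),\quad0\le k\le n,$$
where $K$ is one of the pieces of $\partial O_{i_k}$ in (H3).

Each of these sets lies in $\overline{O_j}$ and in a $C^1$ hypersurface. By Lemma 8, the tangent space at each point of the set contains a $2\theta$-steep $d_u$-plane. By (C3), this plane is $\mathcal E_b$-transverse in the chart.

The closed unit neighbourhood of $Q_m\cap\kappa_b^R(\operatorname{supp}\pi_b)$ lies in $\kappa^R_b(U_b)$ for large $R$. It corresponds to a subset of $X$ of diameter at most $C/R$. Chords of a compact piece of a $C^1$ hypersurface approach its tangent spaces uniformly as their length tends to $0$. So for large $R$, the part of each of our sets in that neighbourhood is flat or empty. ∎

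### 4.2 The main estimate

An *operator of length $n$* is an operator $\sum_{\mathbf i\in I^n}w_{\mathbf i}P_{\mathbf i}$ with $w_{\mathbf i}\in C^r(X)$. The operator $\mathcal L_g$ has length $1$, and lengths add under composition.

A seminorm $\mathcal N$ is *compact* for a given norm if every bounded sequence has an $\mathcal N$-Cauchy subsequence. This property is preserved by finite sums and by composition with bounded operators.

**Proposition 10.** *There are $n_0$ and $C_0$ such that the following holds for each $n\ge n_0$.*

(a) *There is $R_n$ such that, if $R,R'\ge R_n$ and $\frac12\le R/R'\le2$, then every operator of length $n$ is bounded from $\|\cdot\|_{R'}$ to $\|\cdot\|_R$.*

(b) *Let $\Theta>\Theta_n(g)$. If $R$ is large enough, and then $\varepsilon$ is small enough, there is a seminorm $\mathcal N$, compact for $\|\cdot\|_R$, such that*
$$\|\mathcal L_g^nf\|_R\le C_0\,n\,(D^b_n)^{1/p}(D^e_n)^{1-1/p}\,\Theta\,\|f\|_R+\mathcal N(f).$$

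*Proof.* Let $\mathcal M=\sum w_{\mathbf i}P_{\mathbf i}$ have length $n$. Indices $\zeta'=(a,l)$ refer to the zoom $R'$, and indices $\zeta=(b,m)$ to the zoom $R$. In (b) we take $\mathcal M=\mathcal L_g^n$ and $R'=R$.

**Step 1: local form.** Write $\zeta'\to_{\mathbf i}\zeta$ if the open set $X_{\zeta'}\cap O_{\mathbf i}\cap T^{-n}X_\zeta$ is nonempty. Call a triple $(\zeta,\mathbf i,a)$ *active* if
$$Z=\{\zeta'=(a,l):\zeta'\to_{\mathbf i}\zeta\}$$
is nonempty. For each active triple, choose a point $\xi$ in one of the corresponding open sets. In case (b), choose it so that the function defining $\Theta_n(g)$ has modulus at most $\Theta_n(g)$ at $\xi$. Put
$$z_0=\kappa_a^{R'}(\xi),\qquad\mathcal T=\kappa_b^R\circ T_{\mathbf i}\circ(\kappa^{R'}_a)^{-1},\qquad M=D\mathcal T(z_0).$$
We have $\|M^{\pm1}\|\le C_n$. The map $\mathcal T$ is defined on the ball of radius $R/C_n$ about $z_0$. There the $\alpha$-Hölder constant of $D\mathcal T$ is at most $C_nR^{-\alpha}$.

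For large $R$, a ball about $z_0$, of radius depending only on $n$, contains $\kappa_a^{R'}(O_{\mathbf i}\cap T^{-n}X_\zeta)$ and all cubes $Q_l$ that meet this set. Multiply the first-order Taylor remainder of $\mathcal T$ at $z_0$ by a translate of a fixed smooth cutoff, equal to $1$ on this ball. We obtain a map $\Phi$ of $\mathbb R^d$ that equals $\mathcal T$ on the ball and satisfies
$$\|\Phi-\mathcal T(z_0)-M(\cdot-z_0)\|_{C^{1+\alpha}}\le C_nR^{-\alpha}. \tag{13}$$

Pull back by $DT^n(\xi)$ a $d_s$-plane of the stable cone at $T^n\xi$, and let $E'\in\mathcal E_a$ be its slope in the chart. By Lemma 8, (C1)–(C3) and (13), the conditions (6) hold with $\mathcal E'=\mathcal E_a$, $\mathcal E=\mathcal E_b$ and
$$\mu_u=\lambda_{u,n}(\xi)/C,\qquad\mu_s=C\lambda_{s,n}(\xi),$$
provided $n\ge n_0$ and $R$ is large. This fixes $n_0$.

Let $W,\Omega$ be given by (12) with $w=w_{\mathbf i}$. Inserting the partition of unity $(\pi_{\zeta'})$ gives the pointwise identity
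$$(\mathcal Mf)_\zeta=\sum_{(\mathbf i,a)}W1_\Omega\,\hat v,\qquad\hat v=\Big(\sum_{\zeta'\in Z}f_{\zeta'}\Big)\circ\Phi^{-1}. \tag{14}$$
The first sum is over the pairs for which $(\zeta,\mathbf i,a)$ is active. There are finitely many active triples, so Lemmas 2, 4, 6 and 9 prove (a).

**Step 2: one term.** In case (b),
$$\|W\|_{C^r}\le C|g^{(n)}(\xi)|+C_{n,g}R^{-r},$$
and $|\det M|$ is comparable to $|\det DT^n(\xi)|$. So for large $R$,
$$\|W\|_{C^r}|\det M|^{1/p}\max(\mu_u^{-t},\mu_s^\sigma)\le C\Theta.$$
Take $\varepsilon$ small enough for Lemma 6 to apply to all active triples. The same four lemmas give
$$\|W1_\Omega\hat v\|\le Cn\Theta\Big(\frac1{J^u}\sum_{\zeta'\in Z}\|f_{\zeta'}\|^p\Big)^{1/p}+C_{n,g,R}\|\hat v\|_{\rm w}. \tag{15}$$
Let $\mathcal N(f)$ be the sum of the last terms over all active triples. Each map $f\mapsto\hat v$ is bounded, and its values are supported in a fixed ball. So $\mathcal N$ is compact by Lemma 7(b).

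**Step 3: counting.** By the Lebesgue number lemma, for large $R$ each $X_\zeta$ meets at most $D^e_n$ of the sets $T^nO_{\mathbf i}$. Likewise each $X_{\zeta'}$ meets at most $D^b_n$ of the sets $O_{\mathbf i}$.

We claim that, for fixed $\zeta'=(a,l)$ and $\mathbf i$,
$$\sum_{\zeta:\ \zeta'\to_{\mathbf i}\zeta}\frac1{J^u(\zeta,\mathbf i,a)}\le C. \tag{16}$$
We may fix the chart $b$. Among the indices $\zeta=(b,m)$ in the sum, take one with the least $J^u$, and use its $M$ and $\Phi$. All the cubes $Q_m$ concerned meet $\mathcal T(Q_l)=\Phi(Q_l)$.

We have $M(x,y)=M_u(x-E'y)+M_sy$ and $\|M_s\|\le1$. So by (13), $\Phi(Q_l)$ lies within distance $C$ of a translate of the ellipsoid $M_u\{|x|\le C\}$. The singular values of $M_u$ are at least $1$ and have product $J^u$. Hence at most $CJ^u$ cubes meet $\Phi(Q_l)$, which proves (16).

Let $A_{\zeta,\mathbf i,a}$ be the first term on the right of (15). By Hölder's inequality and (16),
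$$\sum_\zeta\Big(\sum_{\mathbf i,a}A_{\zeta,\mathbf i,a}\Big)^p\le(CD^e_n)^{p-1}\sum_{\zeta,\mathbf i,a}A_{\zeta,\mathbf i,a}^p\le C(D^e_n)^{p-1}(n\Theta)^pD^b_n\sum_{\zeta'}\|f_{\zeta'}\|^p.$$
Together with (14) and (15), this proves (b). ∎

## 5. Proof of the theorem

### 5.1 The space

Fix $R_*$ such that $R_*\ge R_n$ for $n_0\le n<2n_0$, and such that Lemma 9 applies with $R=R_*$ for all $n<n_0$. With $\varepsilon=1$, put
$$\|f\|_{\mathbf H}=\sum_{0\le k<n_0}\ \sum_{\mathbf i\in I^k}\|P_{\mathbf i}f\|_{R_*}.$$
Let $\mathbf H$ be the completion of the space of bounded Borel functions on $X_0$ with $\|f\|_{\mathbf H}<\infty$, modulo those of norm zero. It does not depend on $g$.

**It contains $C^1$.** If $f$ is $C^1$, then $(P_{\mathbf i}f)_\zeta=W1_\Omega v$. Here $W,\Omega$ are as in (12), with $w$ a Hölder extension of $f\circ T_{\mathbf i}^{-1}$ from $T_{\mathbf i}O_{\mathbf i}$, and $v$ is a Lipschitz cutoff equal to $1$ on $Q_m$. Lemmas 4 and 9 give $\|f\|_{\mathbf H}<\infty$.

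**The operator $\mathcal L_g$ is bounded.** For $\mathbf i\in I^k$, the operator $P_{\mathbf i}\mathcal L_g$ has length $k+1$. If $k+1<n_0$, it is bounded from $\|\cdot\|_{\mathbf H}$ to $\|\cdot\|_{R_*}$, because $C^r$ functions are bounded multipliers. If $k+1=n_0$, use Proposition 10(a). In particular, each $P_i=\mathcal L_{1_{O_i}}$ is bounded on $\mathbf H$.

**It is a space of distributions.** Define $|\psi|_\rho$ on $X$ as in Section 2, using the Riemannian distance and volume. Lemma 7(a), applied in charts, gives
$$\Big|\int f\psi\Big|\le C\|f\|_{\mathbf H}|\psi|_\sigma. \tag{17}$$
So $\mathbf H$ maps continuously to distributions. We need the following fact.

> (∗) Let $(f_k)$ be a sequence of functions bounded in $\mathbf H$ and converging as distributions to $f\in L^\infty$. Then $\int_{O_i}f_k\psi\to\int_{O_i}f\psi$ for all $i\in I$ and $\psi\in C^r(X)$.

Indeed, a multiple of $1_{O_i}\big(1+\operatorname{dist}(\cdot,\partial O_i)^{-r}\big)$ is an $r$-gradient of $1_{O_i}\psi$. It lies in $L^q$, since $rq<1$ and the $\delta$-neighbourhood of $\partial O_i$ has volume $O(\delta)$. Lemma 1(b) and (d) give $|\phi-\phi_\delta|_\sigma\le4\delta^t|\phi|_r$. Working in charts, we see that $1_{O_i}\psi$ is a limit of smooth functions for $|\cdot|_\sigma$, and so also in $L^q$. Now (∗) follows from (17).

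For smooth $\varphi$, the function $g\,|\det DT|\,\varphi\circ T$ is $r$-Hölder on each $O_i$. So (∗) implies
$$\mathcal L_gf_k\to\mathcal L_gf\quad\text{as distributions.} \tag{18}$$

Suppose that $(f_k)$ is Cauchy in $\mathbf H$ and tends to $0$ as distributions. By (18) and induction, so does each sequence $(P_{\mathbf i}f_k)$. By (∗), each $(P_{\mathbf i}f_k)_\zeta$ tends to $0$ as distributions. Lemma 7(c) then gives $\|f_k\|_{\mathbf H}\to0$. Thus $\mathbf H$ injects into the distributions on $X$.

By construction, $L^\infty\cap\mathbf H$ is dense in $\mathbf H$. By (18), the continuous extension of $\mathcal L_g$ agrees with the original operator on all of $L^\infty\cap\mathbf H$.

### 5.2 The essential spectral radius

Nussbaum's formula [N70] states the following. Let $\mathcal L$ be a bounded operator on a Banach space. Let $\gamma_N$ be the infimum of the numbers $\gamma$ such that the image of the unit ball under $\mathcal L^N$ can be covered by finitely many balls of radius $\gamma$. Then $r_{\rm ess}(\mathcal L)=\lim\gamma_N^{1/N}$.

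Fix $g$, $n\ge n_0$ and $\Theta>\Theta_n(g)$, and put
$$\tau=C_0\,n\,(D^b_n)^{1/p}(D^e_n)^{1-1/p}\,\Theta.$$
Choose $R=2^kR_*\ge R_n$, and then $\varepsilon$, so that Proposition 10(b) holds. Recall that changing $\varepsilon$ gives equivalent norms.

By Proposition 10(a), each application of $\mathcal L_g^{n_0}$ allows us to double or halve the zoom. By the same result for lengths in $[n_0,2n_0)$, the operator $\mathcal L_g^{n_0}$ is bounded from $\|\cdot\|_{R_*}$ to $\|\cdot\|_{\mathbf H}$. So there is a constant $A$ with
$$\|\mathcal L_g^{kn_0}f\|_R\le A\|f\|_{\mathbf H},\qquad\|\mathcal L_g^{(k+1)n_0}f\|_{\mathbf H}\le A\|f\|_R.$$
Between these two bounds, apply Proposition 10(b) $j$ times. With $N_j=jn+(2k+1)n_0$, we get
$$\|\mathcal L_g^{N_j}f\|_{\mathbf H}\le A^2\tau^j\|f\|_{\mathbf H}+\mathcal N_j(f),$$
where $\mathcal N_j$ is a compact seminorm on the dense subspace used to define $\mathbf H$.

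The unit ball of that subspace has finite, arbitrarily fine nets for $\mathcal N_j$. Applying the inequality to differences gives $\gamma_{N_j}\le2A^2\tau^j$. Letting $j\to\infty$, we obtain $r_{\rm ess}(\mathcal L_g)\le\tau^{1/n}$.

Finally let $\Theta\downarrow\Theta_n(g)$, and then $n\to\infty$. Since $(C_0n)^{1/n}\to1$, this proves (2). ∎

In particular, suppose that $|\det DT|\equiv1$ and that the complexities grow subexponentially. Then $r_{\rm ess}(\mathcal L_1)\le\lambda^{-\min(t,r-t)}<1$, in any dimension and with no bunching assumption.
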